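\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pdeg}{pardeg}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{ass}[defi]{Assumption}
\theoremstyle{definition}
\newtheorem{ex}[defi]{Example}

\begin{document}

\title{Hilbert schemes as moduli of parabolic Higgs bundles:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
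\maketitle

\begin{abstract}
Groechenig showed that the Hilbert schemes of points on five types of two-dimensional Hitchin systems are themselves moduli spaces of parabolic Higgs bundles. We give a short proof without derived categories, orbifolds or the McKay correspondence. The isomorphism is obtained by pushing the universal Higgs bundle forward from a finite subscheme. An induction on length shows that this map is a closed immersion, and a count of degrees and dimensions shows that its image is dense. The argument works for every degree, for all generic weights and in any characteristic.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$, a smooth projective curve $X$ over $k$, and a reduced divisor $D$ on $X$. A parabolic Higgs bundle is a vector bundle $V$ with a flag in each fibre over $D$, together with a map
$$\theta: V \to V\otimes\Omega^1_X(D)$$
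whose residues are nilpotent with respect to the flags. The characteristic polynomial of $\theta$ defines the Hitchin map from a moduli space of such objects to an affine space. Each of the affine Dynkin diagrams $\widetilde A_0$, $\widetilde D_4$, $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$ specifies a genus, a rank and a flag type for which the moduli space is a surface, fibred over a line. This note gives a short proof of the following result, whose precise form is Theorem \ref{thm:Hilbert}.

\begin{thm}\label{thm:main}
Let $\M$ be a two-dimensional moduli space of stable parabolic Higgs bundles of one of these five types, for a degree and weights which admit no strictly semistable objects. For each $m\geq 1$, the Hilbert scheme $\M^{[m]}$ is isomorphic to a moduli space of stable parabolic Higgs bundles. Its type is obtained by multiplying rank, degree and flag dimensions by $m$ and adding a line to a longest flag. Its Hitchin map is the composition
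$$\M^{[m]}\to\M^{(m)}\to(\mathbb A^1)^{(m)}$$
of the Hilbert--Chow map and the symmetric power of the Hitchin map of $\M$.
\end{thm}

A statement of this kind was conjectured by Boalch (\cite[Rmk. 11.3]{Boalch}), and the case $\widetilde A_0$ is due to Gorsky--Nekrasov--Rubtsov (\cite[Sect. 5.1]{GNR}). Groechenig's main theorem (\cite[Thm. 1.1]{G}) covers all five types, for the degree and weights of Example \ref{ex:G} and in zero or large characteristic. His proof passes from parabolic bundles to an orbifold $[E/\Gamma]$, with $E$ an elliptic curve. It identifies $\M$ with the $\Gamma$-Hilbert scheme of $T^*E$ by an equivariant Fourier--Mukai transform, and composes this transform with the derived McKay correspondence of \cite{BKR}. Surjectivity is then deduced from the connectedness of the target, which is taken as known. Recent work on these spaces, such as \cite{Jia} and \cite{MZ}, uses his theorem as an input.

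We keep the central idea of \cite{GNR} and \cite{G}. A subscheme $Z\subset\M$ gives a Higgs bundle, the section $1\in\Oo_Z$ gives the extra line, and stability expresses that $1$ generates $\Oo_Z$. This Higgs bundle is just the push-forward to $X$ of the universal family on $X\times Z$, and two elementary lemmas are enough to study it. Lemma \ref{lemma:subobjects} shows that its subobjects come from ideals of $\Oo_Z$; this replaces both derived equivalences. Lemma \ref{lemma:generic} shows that a stable Higgs bundle with general characteristic polynomial splits into $m$ points of $\M$; together with a dimension bound, this replaces connectedness. Beyond these we need only general facts about moduli spaces, recalled in Section \ref{sec:Higgs}. The description of $\M$ as a $\Gamma$-Hilbert scheme is neither used nor reproved, and we do not discuss the results of \cite{G} on autoduality and local systems.

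The weights need a comment. In rank $m\cdot\rk V$ we retain the weights which define $\M$, and give the extra line a slightly larger one. Theorem 1.1 of \cite{G} does not prescribe these weights, but Theorem 5.1 there lists a different choice. We show in Subsection \ref{ssec:weights} that for that choice the Higgs bundle attached to $Z$ can be unstable.

\section{Parabolic Higgs bundles}\label{sec:Higgs}

This section fixes notation and collects standard results. The characteristic of $k$ is arbitrary. We write $g$ for the genus of $X$, and put $D=p_1+\dots+p_s$ and $L=\Omega^1_X(D)$.

\subsection{Stability}

\begin{defi}
A parabolic Higgs bundle consists of a vector bundle $V$ on $X$, flags
$$V_{p_i}=F_{i0}\supset F_{i1}\supset\dots\supset F_{ir_i}=0,$$
and a map $\theta:V\to V\otimes L$ with $\res_{p_i}\theta\,(F_{ij})\subset F_{i,j+1}$. Steps of a flag may coincide. In a family, the $F_{ij}$ are required to be subbundles. Morphisms commute with $\theta$ and preserve every $F_{ij}$.
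\end{defi}

Given rational weights $0\leq\alpha_{i0}<\dots<\alpha_{i,r_i-1}<1$, and with $\alpha_{i,-1}=0$, the parabolic degree is
\begin{equation}\label{eqn:pardeg}
\pdeg V=\deg V+\sum_{i=1}^s\sum_{j=0}^{r_i-1}(\alpha_{ij}-\alpha_{i,j-1})\dim F_{ij},
\end{equation}
and the slope is $\pdeg V/\rk V$. A subbundle $W\subset V$ carries the flags $F_{ij}(W)=F_{ij}\cap W_{p_i}$. It is called \emph{invariant} if $\theta(W)\subset W\otimes L$. We say that $V$ is stable (semistable) if every invariant subbundle $0\neq W\neq V$ has smaller (smaller or equal) slope.

The semistable objects of a fixed slope $\mu$ form an abelian category $\Cc_\mu$ in which all objects have finite length (see \cite{MS}, \cite{Y1}). Its subobjects are the invariant subbundles of slope $\mu$. Its simple objects are the stable ones, and their endomorphisms are scalars. A short sequence is exact when it is exact on the bundles and on every flag step, and $\Cc_\mu$ is closed under such extensions.

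\subsection{Moduli spaces}

We quote three general theorems. The first is \cite[Thm. 4.6, Cor. 1.6, 5.12, 5.13]{Y1}; see also \cite[Sect. 1--3]{SWW} for an account over arbitrary $k$.

\begin{thm}[Yokogawa]\label{thm:Yokogawa}
Fix a rank $n$, a degree, flag dimensions and weights for which semistability implies stability. Then the stack of stable parabolic Higgs bundles is a $\Gm$-gerbe over a quasi-projective moduli scheme $\N$, and the characteristic polynomial defines a proper map
$$\chi:\N\to\bigoplus_{j=1}^nH^0(X,L^j).$$
\end{thm}

\begin{thm}[{Bia\l ynicki-Birula \cite{BB}}]\label{thm:BB}
Let $\Gm$ act on a smooth quasi-projective variety $Y$, and let $x$ be a point of a connected component $C$ of the fixed locus. The points $y$ with $\lim_{t\to\infty}ty\in C$ form a locally closed subset. Its dimension is that of the sum of the weight spaces of weight $\leq0$ in $T_xY$.
\end{thm}

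\begin{thm}[{Fogarty \cite{F}}]\label{thm:Fogarty}
For a smooth quasi-projective surface $S$, the Hilbert scheme $S^{[m]}$ is smooth and the Hilbert--Chow map $S^{[m]}\to S^{(m)}$ is proper.
\end{thm}

The next proposition is also well known. The deformation theory is that of \cite{BR} and \cite{Y2}. The bound on $\chi^{-1}(0)$ goes back to Laumon (\cite{L}), and the weight argument for it is Nakajima's (\cite{Nak}; compare \cite[Sect. 2.2]{MZ}). We recall the proof because many references assume $k=\mathbb C$ or $g\geq2$.

\begin{prop}\label{prop:smooth}
In the situation of Theorem \ref{thm:Yokogawa}, let $f_i$ be the dimension of the flag variety at $p_i$. Then $\N$ is smooth of pure dimension $2+(2g-2)n^2+2\sum_i f_i$, and $\dim\chi^{-1}(0)\leq\frac12\dim\N$.
\end{prop}

\begin{proof}
Let $P$ be the sheaf of flag-preserving endomorphisms of $V$. The trace pairing identifies Higgs fields with sections of $P^\vee\otimes\Omega^1_X$. The tangent space of $\N$ and the obstructions are given by $\mathbb H^1$ and $\mathbb H^2$ of the complex
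$$[\theta,-]:P\to P^\vee\otimes\Omega^1_X,$$
which is its own Serre dual. Since $\mathbb H^0=k\cdot\id$, the trace identifies $\mathbb H^2$ with $H^1(X,\Omega^1_X)$. It sends the obstruction to lifting $(V,\theta)$ to the obstruction to lifting the regular form $\tr\theta$, which is zero. So $\N$ is smooth, and Riemann--Roch gives its dimension.

Let $t\in\Gm$ act by $\theta\mapsto t\theta$. Its differential is induced by the map $(\id,t)$ of complexes, so it multiplies the perfect Serre pairing on $\mathbb H^1$ by $t$. At a fixed point the weight spaces of weights $w$ and $1-w$ are therefore dual, and those of weight $\leq0$ make up half of the tangent space. As $\chi^{-1}(0)$ is proper, each of its points has a limit for $t\to\infty$. Now apply Theorem \ref{thm:BB}.
\end{proof}

\section{Moduli spaces of dimension two}

\subsection{The five types}

From now on $X$ and the lengths of the flags are taken from the following table.
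$$\begin{array}{c|ccccc}
 &\widetilde A_0&\widetilde D_4&\widetilde E_6&\widetilde E_7&\widetilde E_8\\ \hline
X&\text{elliptic}&\mathbb P^1&\mathbb P^1&\mathbb P^1&\mathbb P^1\\
(r_1,\dots,r_s)&(1)&(2,2,2,2)&(3,3,3)&(4,4,2)&(6,3,2)
\end{array}$$
Put $r=r_1$. In every case $r_i$ divides $r$, and $\deg L=2g-2+s=\sum_i1/r_i$. We fix a section $\eta$ of $L^r$ with
$$\operatorname{div}\eta=\sum_i\frac r{r_i}\,p_i .$$
On $\mathbb P^1$ it exists for degree reasons, and on an elliptic curve it is a non-zero regular $1$-form.

A parabolic Higgs bundle has \emph{type $m\lambda$} if $\dim F_{ij}=m\lambda_{ij}$, where
$$\lambda_{ij}=r-jr/r_i .$$
Its rank is $n=mr$, and $2f_i=n^2(1-1/r_i)$. Hence
\begin{equation}\label{eqn:dimension}
(2g-2)n^2+2\sum_if_i=0 .
\end{equation}

\begin{ass}\label{ass}
We fix a degree $d$ and weights $\alpha_{ij}$ such that every semistable parabolic Higgs bundle of type $\lambda$ and degree $d$ is stable.
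\end{ass}

Let $\M$ be the moduli space of these stable objects and $\mu$ their slope. By Proposition \ref{prop:smooth} and \eqref{eqn:dimension}, $\M$ is a smooth surface. For any bundle $W$ with flags of lengths $r_i$ we put
$$\delta(W)=\pdeg W-\mu\rk W .$$

\begin{ex}\label{ex:G}
The surfaces of \cite[Thm. 1.1 and 4.1]{G} have orbifold degree zero, that is, parabolic degree zero for the weights $j/r_i$. This means $d=0$ for $\widetilde A_0$ and $d=-r$ otherwise. Their weights are $\alpha_{ij}=j/r_i$, except that
$$\alpha_{1,r-1}=\frac{r-1}r+\beta,\qquad 0<\beta<\frac1r .$$
For a subbundle $0\neq W\neq V$, the number $\delta(W)$ is the sum of the orbifold degree of $W$, which lies in $\frac1r\mathbb Z$, and of $\beta\,(\dim F_{1,r-1}(W)-\rk W/r)$. The second term is non-zero and has absolute value less than $1/r$. So $\delta(W)\neq0$, and its sign does not depend on $\beta$. We may therefore take $\beta$ rational, and Assumption \ref{ass} holds.
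\end{ex}

In type $\lambda$ the step $F_{1,r-1}$ is a line. If we twist the tautological family on the moduli stack by the inverse of this line bundle, scalar automorphisms act trivially on it. It thus descends to a universal family $\U$ on $X\times\M$ with
\begin{equation}\label{eqn:normalization}
F_{1,r-1}(\U)=\Oo_\M .
\end{equation}
We write $U_x$ for its fibre at a point $x\in\M$, and $k_x$ for the skyscraper sheaf of length one at $x$.

\subsection{Sheaves of finite length}

For a sheaf $G$ of finite length on $\M$ let
$$\Phi(G)=p_{X,*}(\U\otimes p_\M^*G),$$
with the Higgs field induced by that of $\U$ and with the flags $H^0(\M,F_{ij}(\U)\otimes G)$. The functor $\Phi$ is exact on bundles and on flag steps, and $\Phi(k_x)=U_x$. If $G$ has length $m$, then $\Phi(G)$ is an iterated extension of $m$ objects $U_x$. It therefore lies in $\Cc_\mu$ and has type $m\lambda$ and degree $md$. By \eqref{eqn:normalization},
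\begin{equation}\label{eqn:laststep}
F_{1,r-1}(\Phi(G))=H^0(\M,G).
\end{equation}

The following lemma is a d\'evissage of a kind familiar from categories of finite length. Its only geometric input is that a non-zero tangent vector to $\M$ gives a non-trivial deformation. The Kodaira--Spencer map plays a similar role in the criterion for full faithfulness in \cite{Br}.

\begin{lemma}\label{lemma:subobjects}
Every subobject of $\Phi(G)$ in $\Cc_\mu$ equals $\Phi(G')$ for a subsheaf $G'\subset G$. The functor $\Phi$ is fully faithful.
\end{lemma}

\begin{proof}
We first claim that every morphism $\psi:U_x\to\Phi(G)$ comes from a map $k_x\to G$. If $G$ is a direct sum of sheaves $k_y$, this is Schur's lemma, because the $U_y$ are simple and pairwise non-isomorphic. In general we use induction on the length. Choose $k_y\subset G$. By induction the composition $U_x\to\Phi(G/k_y)$ comes from a map $u:k_x\to G/k_y$. Let $H\subset G$ be the preimage of the image of $u$. Then $H$ has length at most two and $\psi$ factors through $\Phi(H)$, so it suffices to show that $H$ is semisimple.

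Suppose it is not. Then $u\neq0$, $x=y$, and $H\cong\Oo_Z$ for a closed subscheme $Z\cong\Spec k[t]/t^2$ of $\M$. Thus $\Phi(H)$ is the family $\U|_{X\times Z}$, and $\psi$ extends $k[t]$-linearly to a morphism of families
$$U_x\otimes k[t]/t^2\to\U|_{X\times Z}.$$
Modulo $t$ this is an isomorphism, because $u\neq0$. By Nakayama's lemma it is an isomorphism on the bundles and on all flag steps. So the closed immersion $Z\to\M$ classifies a constant family, which is absurd. This proves the claim.

A non-zero subobject $W\subset\Phi(G)$ contains a simple one, which by Jordan--H\"older is isomorphic to some $U_x$. By the claim it is $\Phi(k_x)$ for a subsheaf $k_x\subset G$. The first assertion follows by induction, applied to $W/\Phi(k_x)\subset\Phi(G/k_x)$.

The functor $\Phi$ is exact and kills no non-zero sheaf, so it is faithful and reflects isomorphisms. The graph of a morphism $\psi:\Phi(G_1)\to\Phi(G_2)$ is $\Phi(G')$ for some $G'\subset G_1\oplus G_2$. The projection $G'\to G_1$ becomes an isomorphism under $\Phi$, so it is one. Hence $G'$ is the graph of a map $v$ with $\Phi(v)=\psi$.
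\end{proof}

\section{Hilbert schemes and Higgs bundles}

A parabolic Higgs bundle has \emph{type $(m\lambda)'$} if its flags have the dimensions $m\lambda_{ij}$ and the flag at $p_1$ is refined by a line $\ell\subset F_{1,r-1}$. The residue at $p_1$ is now only required to map $F_{1,r-1}$ to $\ell$, and $\ell$ to zero.

We keep the weights $\alpha_{ij}$ and give $\ell$ the weight $\alpha_{1,r-1}+\varepsilon$. Here $\varepsilon$ is any rational number with $0<\varepsilon<1/e$, where $e$ is a common denominator of $\mu$ and the $\alpha_{ij}$. Let $\N_m$ be the moduli space of stable parabolic Higgs bundles of type $(m\lambda)'$ and degree $md$.

\begin{thm}\label{thm:Hilbert}
Under Assumption \ref{ass}, sending $Z$ to $\Phi(\Oo_Z)$ with the line $\ell=k\cdot1\subset H^0(\Oo_Z)$ defines an isomorphism
$$f:\M^{[m]}\to\N_m .$$
The Hitchin map $\chi_m$ of $\N_m$ takes values in $\A_m=(\mathbb A^1)^{(m)}$, and $\chi_m\circ f$ is the Hilbert--Chow map followed by $\chi_1^{(m)}:\M^{(m)}\to\A_m$.
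\end{thm}

The proof is given in Subsection \ref{ssec:proof}. We first make stability explicit. For a subbundle $W\subset V$ put $\iota(W)=\dim(\ell\cap W_{p_1})\in\{0,1\}$, and continue to compute $\delta(W)$ without $\ell$. The slope of $W$ minus that of $V$ has the sign of
$$\delta(W)+\varepsilon\Big(\iota(W)-\frac{\rk W}{mr}\Big).$$
The first term lies in $\frac1e\mathbb Z$. For $0\neq W\neq V$ the second is non-zero and has absolute value less than $1/e$. So stability and semistability are both equivalent to the following condition:
\begin{equation}\label{eqn:stability}
\text{every invariant } W\neq V \text{ has } \delta(W)\leq0, \text{ and } \delta(W)<0 \text{ if } \iota(W)=1 .
\end{equation}
In particular $\N_1=\M$, and Theorem \ref{thm:Yokogawa} and Proposition \ref{prop:smooth} apply to $\N_m$. The line $\ell$ adds $m-1$ to $f_1$, so by \eqref{eqn:dimension} the space $\N_m$ is smooth of pure dimension $2m$.

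\subsection{The Hitchin map}

Near $p_i$ we write $\theta=A\,dz/z$, with $z$ a local coordinate. The vanishing orders in the next proof are a special case of those in \cite{BK} and \cite{SWW}.

\begin{lemma}\label{lemma:base}
In type $(m\lambda)'$ the characteristic polynomial of $\theta$ has the form $\prod_{a=1}^m(T^r-c_a\eta)$ with $c_a\in k$.
\end{lemma}

\begin{proof}
Let $\sigma\in H^0(X,L^h)$ be a non-zero coefficient of the characteristic polynomial. We have to show that $r$ divides $h$ and that $\sigma\in k\,\eta^{h/r}$.

Choose a frame near $p_i$ adapted to the flag, including $\ell$ if $i=1$. Let $\nu(a)$ be the largest $j$ such that the $a$-th basis vector lies in $F_{ij}$. The entry $A_{ab}$ vanishes at $p_i$ unless $\nu(a)>\nu(b)$ or the $a$-th vector spans $\ell$. Hence
$$r_i\ord_{p_i}A_{ab}\geq1+\nu(b)-\nu(a),$$
except in the row of $\ell$, where the bound is lower by one. Now $\sigma$ is a signed sum of products $\prod_{a\in I}A_{a\pi(a)}$, where $|I|=h$ and $\pi$ permutes $I$. In such a product the terms $\nu$ cancel. So $r_i\ord_{p_i}\sigma\geq h$ for $i>1$, and $r\ord_{p_1}\sigma\geq h-1$. In other words, the rational function $\sigma^r/\eta^h$ has at most a simple pole at $p_1$ and no other pole.

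Suppose this function is not constant. Then $X=\mathbb P^1$ and its divisor is $q-p_1$ for some point $q$. Its order at $p_1$ gives $h\equiv1\bmod r$. Since $s\geq3$, there is a marked point $p_i\neq p_1,q$, and the order there gives $r_i\mid h$. This is impossible, as $r_i>1$ divides $r$. So the function is constant. Its order at $p_1$ now shows that $r\mid h$, and $\sigma$ has the same divisor as $\eta^{h/r}$.
\end{proof}

These polynomials form a linear subspace $\A_m\cong\mathbb A^m$ of the target of $\chi$. We identify it with the space $(\mathbb A^1)^{(m)}$ of unordered tuples $(c_a)$. Since $\N_m$ is reduced, its Hitchin map is a proper map $\chi_m:\N_m\to\A_m$. Let $\A_m^\circ\subset\A_m$ be the open subset on which the $c_a$ are distinct and non-zero.

\begin{lemma}\label{lemma:generic}
Every point of $\chi_m^{-1}(\A_m^\circ)$ is of the form $(\Phi(\Oo_Z),k\cdot1)$, where $Z\subset\M$ consists of $m$ distinct points.
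\end{lemma}

\begin{proof}
Let $(V,\theta,\ell)$ be such a point. The factors $T^r-c_a\eta$ are distinct, and they are irreducible over $k(X)$ by Eisenstein's criterion at $p_1$. So the generic fibre of $V$ is a direct sum of $m$ non-isomorphic simple $\theta$-modules. The invariant subbundles of $V$ are the saturations $V_J$ of the partial sums, for $J\subset\{1,\dots,m\}$. We write $V_a$ for $V_{\{a\}}$, and we will show that $V=\bigoplus_aV_a$ by comparing degrees.

\emph{An upper bound.} The determinant of $\theta|_{V_J}$ is a non-zero multiple of $\eta^{|J|}$, so it vanishes to order $|J|r/r_i$ at $p_i$. The residue of $\theta|_{V_J}$ thus has corank at most $|J|r/r_i$. For $j<r_i$ the image of its $j$-th power lies in $F_{ij}(V_J)$, whence
\begin{equation}\label{eqn:flags}
\dim F_{ij}(V_J)\geq|J|\,\lambda_{ij}.
\end{equation}
By \eqref{eqn:pardeg} this gives $\delta(V_J)\geq\deg V_J-|J|d$. The right-hand side is an integer, so \eqref{eqn:stability} implies
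\begin{equation}\label{eqn:upper}
\deg V_J+\iota(V_J)\leq|J|\,d\qquad\text{whenever } |J|<m .
\end{equation}

\emph{A lower bound.} The rational endomorphism $\varphi=\theta^r/\eta$ of $V$ acts on $V_a$ as $c_a$. Near $p_i$ it is a unit times $z^{-r/r_i}A^r$. For $i>1$ we have $A(p_i)^{r_i}=0$, and $A(p_1)^r$ has image in $\ell$. So $\varphi$ is regular except for at most a simple pole at $p_1$, with polar part taking values in $\ell$.

Fix $a$ and let $J$ be its complement. Then $\varphi-c_a$ embeds $V/V_a$ into the sheaf of those sections of $V_J(p_1)$ whose polar part lies in $\ell$. This sheaf has the same rank as $V/V_a$, and its degree is $\deg V_J+\iota(V_J)$. By \eqref{eqn:upper} we get $md-\deg V_a\leq(m-1)d$, that is,
$$\deg V_a\geq d .$$

\emph{The splitting.} The source of the injection $\bigoplus_aV_a\to V$ has full rank and degree at least $md=\deg V$. So this map is an isomorphism, and $\deg V_a=d$ for all $a$. By \eqref{eqn:flags} we must then have $F_{ij}=\bigoplus_aF_{ij}(V_a)$, with summands of dimension $\lambda_{ij}$. The residue at $p_1$ is nilpotent and preserves the line $F_{1,r-1}(V_a)$, so it kills this line. Thus $V_a$ is a parabolic Higgs bundle of type $\lambda$ and degree $d$. It is stable, having no invariant subbundles other than $0$ and itself. Hence $V_a\cong U_{x_a}$, and the points $x_a\in\M$ are distinct because the $c_a$ are.

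Finally, $\deg V_J=|J|d$, so \eqref{eqn:upper} shows that $\iota(V_J)=0$ for $|J|<m$. A generator of $\ell$ therefore has a non-zero component in every $F_{1,r-1}(U_{x_a})=k$. After rescaling the isomorphisms $V_a\cong U_{x_a}$ it becomes $(1,\dots,1)$.
\end{proof}

\subsection{Hilbert schemes as moduli spaces}\label{ssec:proof}

\begin{proof}[Proof of Theorem \ref{thm:Hilbert}]
\emph{The morphism $f$.} Let $Z\subset\M\times S$ be finite and flat of degree $m$ over a $k$-scheme $S$ of finite type. Pull $\U$ back to $X\times Z$ and push it forward to $X\times S$. The result is an $S$-family of parabolic Higgs bundles. Its formation commutes with base change, and its fibres are the $\Phi(\Oo_{Z_s})$. By \eqref{eqn:normalization} its step $F_{1,r-1}$ is the direct image of $\Oo_Z$, in which $1$ spans a line subbundle $\ell$. So we have a family of type $(m\lambda)'$ and degree $md$.

We check \eqref{eqn:stability} for $S=\Spec k$. Since $\Phi(\Oo_Z)$ lies in $\Cc_\mu$, every invariant subbundle $W$ has $\delta(W)\leq0$. If $\delta(W)=0$, then $W=\Phi(I)$ for an ideal $I\subset\Oo_Z$ by Lemma \ref{lemma:subobjects}. If moreover $\iota(W)=1$, then $1\in H^0(I)$ by \eqref{eqn:laststep}, and $W$ is the whole bundle. Thus $f$ is a well-defined morphism.

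\emph{The Hitchin map.} Characteristic polynomials are multiplicative in extensions. So that of $\Phi(\Oo_Z)$ is
$$\prod_{x\in Z}\big(T^r-\chi_1(x)\eta\big)^{\operatorname{length}\Oo_{Z,x}} .$$
This is the asserted formula for $\chi_m\circ f$ on points, and it holds for the morphisms because $\M^{[m]}$ is reduced. By Theorems \ref{thm:Yokogawa} and \ref{thm:Fogarty} it follows that $\chi_m\circ f$ is proper. Hence $f$ is proper.

\emph{$f$ is a closed immersion.} As $f$ is proper, it suffices to show that it is injective on $R$-points for $R=k$ and $R=k[t]/t^2$. Let $Z,Z'\subset\M\times\Spec R$ have the same image. Regard $\Oo_Z$ and $\Oo_{Z'}$ as sheaves of finite length on $\M$ with an action of $R$. There is an $R$-linear isomorphism $\Phi(\Oo_Z)\to\Phi(\Oo_{Z'})$ taking $R\cdot1$ to $R\cdot1$. Since $\Phi$ is fully faithful, it comes from an isomorphism $\Oo_Z\to\Oo_{Z'}$ of $\Oo_\M\otimes R$-modules. Isomorphic modules have the same annihilator, so $Z=Z'$.

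\emph{$f$ has dense image.} We argue with fibre dimensions, as in \cite{Gi}. Let $Y$ be an irreducible component of $\N_m$. Its image $\chi_m(Y)$ is closed and is preserved by scaling $\theta$, so it contains $0$. We have $\dim Y=2m$, and $\dim\chi_m^{-1}(0)\leq m$ by Proposition \ref{prop:smooth}. Therefore $\dim\chi_m(Y)\geq m$, that is, $\chi_m(Y)=\A_m$. So the open set $\chi_m^{-1}(\A_m^\circ)$ meets every component and is dense. By Lemma \ref{lemma:generic} it lies in the image of $f$.

A closed immersion with dense image in a reduced scheme is an isomorphism.
\end{proof}

Applied to Example \ref{ex:G}, this gives Theorem 1.1 of \cite{G}, with the flag type $(m\lambda)'$ and the orbifold degree zero specified in Theorem 5.1 there.

\subsection{The choice of weights}\label{ssec:weights}

This subsection is not needed for the proof. In the situation of Example \ref{ex:G}, our weights for $\N_m$ involve both $\beta$ and the smaller number $\varepsilon$. The weights listed in \cite[Thm. 5.1]{G}, read as in \cite[Sect. 2.2]{Jia}, are $j/r_i$ on $F_{ij}$ and a larger weight on $\ell$. This amounts to putting $\beta=0$, with $0<\varepsilon<1/r$. For $r=1$ or $m=1$ it gives the same moduli space as ours. In general it does not, and we make no claim about the resulting space. The following example shows that $f$ need not map to it.

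\begin{ex}
Take type $\widetilde D_4$ and $m=2$. On $\Oo\oplus\Omega^1_X$ let $\theta$ kill the first summand and map the second identically onto $\Oo\otimes\Omega^1_X$. All residues vanish. At $p_2,p_3,p_4$ let the flag be the fibre of the second summand. At $p_1$ let it be spanned by $(c,v)$, where $c\in k$ and $v\neq0$ is a fixed cotangent vector. The only invariant line subbundle is $\Oo$, and $\delta(\Oo)=-\beta/2$. So we obtain points $x_c\in\M$. They are distinct: an automorphism commuting with $\theta$ is a scalar plus a map $\Omega^1_X\to\Oo$, and such a map is zero if it vanishes at $p_2,p_3,p_4$.

For $Z=\{x_0,x_1\}$ we have $\Phi(\Oo_Z)=\Oo^{\oplus2}\oplus(\Omega^1_X)^{\oplus2}$, with $\ell$ spanned by $(0,1,v,v)$. Let $W$ be the sum of $\Oo^{\oplus2}$ and the diagonal copy of $\Omega^1_X$. It is invariant, has rank $3$ and degree $-2$, meets every $F_{i1}$ in a line, and contains $\ell$. For $\beta=0$ its slope is $\varepsilon/3$, while that of $\Phi(\Oo_Z)$ is $\varepsilon/4$. So $W$ destabilizes. For $\beta>0$ we have $\delta(W)=-\beta/2$, in agreement with \eqref{eqn:stability}.
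\end{ex}

There is a similar distinction for Kleinian singularities. By Kuznetsov's results (\cite{K}), the Hilbert scheme of the minimal resolution and the equivariant Hilbert scheme of the plane are quiver varieties for two different stability chambers.

\end{document}
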